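\documentclass{article}
\usepackage[letterpaper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\one{\mathbf 1}
\newcommand\sm{\setminus}
\newcommand\s{\mathcal}

\title{Nearly optimal bounds on even-cycle creating Hamilton paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n(C_{2k})$ be the largest size of a family of Hamilton paths in $K_n$ in which every two members have a $2k$-cycle in their union. Earlier bounds placed the exponent $\log H_n(C_{2k})/(n\log n)$ between $1/k$ and $1-\Theta(1/k)$. We show that it is $1/2+O(1/k)$, and that $H_n(C_6)=n^{n/2+o(n)}$. The upper bounds, which improve those of Byrne and Tait for every $k\ge3$, do not use dense $C_{2k}$-free graphs. They rest on a new result about spread measures: two polynomially spread families of bounded-degree graphs always have members which form no short alternating cycle.
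\end{abstract}

\section{Introduction}

Two graphs on the same vertex set are \textit{$G$-creating} if their union contains a copy of $G$. We write $H_n(G)$ for the largest size of a family of pairwise $G$-creating Hamilton paths in $K_n$. Questions of this kind were raised by K\"orner, Messuti and Simonyi \cite{KMS}, and they are closely related to extremal problems on permutations.

When $G$ is an odd cycle, $H_n(G)$ is at most exponential in $n$, and Kov\'acs and Solt\'esz \cite{KS} found $H_n(C_3)$ exactly. For even cycles the growth is superexponential. Cohen, Fachini and K\"orner \cite{CFK} gave the first bounds for $C_4$, Solt\'esz \cite{S} extended them to longer cycles, and Harcos and Solt\'esz \cite{HS} proved that $H_n(C_4)=n^{n/2+o(n)}$. To our knowledge the exponent has not been determined for any other even cycle, and the best bounds are the following. The lower bound is from \cite{S} and the upper bounds are from \cite{BT}.

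\begin{theorem}[Solt\'esz \cite{S}, Byrne and Tait \cite{BT}]\label{known}
For every $k\ge3$,
$$n^{\frac1kn-o(n)}\le H_n(C_{2k})\le n^{\left(1-\frac2{3k}\right)n+o(n)}.$$
Moreover $H_n(C_6)\le n^{\frac23n+o(n)}$, and $H_n(C_8)$ and $H_n(C_{10})$ are at most $n^{\frac45n+o(n)}$.
\end{theorem}

There has since been progress on two restricted problems. Byrne and Tait \cite{BT2} proved the upper bound $n^{n/2+o(n)}$ when the cycle is required to consist of just one subpath of each of the two paths. Lindzey \cite{L} proved K\"orner's conjecture on reversing permutations, which concerns alternating $4$-cycles in unions of perfect matchings.

We determine the exponent for $C_6$, and we show that it tends to $1/2$ as the cycle gets longer.

\begin{theorem}\label{hexagon}
We have $H_n(C_6)=n^{\frac12n+o(n)}$.
\end{theorem}

\begin{theorem}\label{upper}
For every $k\ge3$, we have
$$H_n(C_{2k})\le n^{\left(\frac12+\frac1{2k+2}\right)n+o(n)}.$$
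\end{theorem}

\begin{theorem}\label{lower}
For every $k\ge3$, we have
$$H_n(C_{2k})\ge\begin{cases}n^{\frac12n-o(n)}&\text{if $k$ is odd,}\\ n^{\left(\frac12-\frac1{2k-2}\right)n-o(n)}&\text{if $k$ is even.}\end{cases}$$
\end{theorem}

Both sides of Theorem \ref{known} are thus improved for every $k\ge3$. For example, the range of possible exponents shrinks from $[\frac14,\frac45]$ to $[\frac13,\frac35]$ for $C_8$, and from $[\frac15,\frac45]$ to $[\frac12,\frac7{12}]$ for $C_{10}$. For $k\ge4$ a gap of order $1/k$ remains, which we have not been able to close.

The upper bounds in \cite{HS,BT} come from dividing $n!/2$ by the number of Hamilton paths in a $C_{2k}$-free graph. Such a graph has $O(n^{1+1/k})$ edges \cite{BS}, and hence at most $n^{n/k+o(n)}$ Hamilton paths. That method therefore cannot give an exponent below $1-1/k$, and Theorem \ref{upper} passes this limit for every $k\ge3$.

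Our approach is to pass to a subfamily in which everything that has not been fixed is well distributed, and then to find two members of it with no accidental short cycles. A random graph $X$, identified with its edge set, is \textit{$\kappa$-spread} if $\PP[S\subseteq X]\le\kappa^{-|S|}$ for every set $S$ of pairs of vertices. A family of graphs is \textit{$\kappa$-spread} if some $\kappa$-spread random graph takes all its values in the family. An \textit{alternating closed walk} of $G_1$ and $G_2$ is a sequence $v_0,v_1,\ldots,v_{2j}=v_0$, with $j\ge1$ and repetitions allowed, such that $v_{i-1}v_i\in G_1$ for odd $i$ and $v_{i-1}v_i\in G_2$ for even $i$.

\begin{theorem}\label{spread}
Fix $\varepsilon>0$ and positive integers $d$ and $g$, and let $n$ be large enough. If $\s G_1$ and $\s G_2$ are $n^\varepsilon$-spread families of graphs on $[n]$ with maximum degree at most $d$, then there are $G_1\in\s G_1$ and $G_2\in\s G_2$ which have no alternating closed walk of length at most $2g$.
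\end{theorem}

For $g=1$ this says that $G_1$ and $G_2$ are edge-disjoint, which follows from the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} (see also \cite{FKNP}). As in that case, independent samples do not suffice, since they may form polynomially many short cycles. Our proof borrows the peeling procedure of Kupavskii and Zakharov \cite{KZ}, and the viewpoint of planted and posterior distributions used by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}.

Throughout, logarithms are natural, matchings need not be perfect, and $C$ denotes a constant depending only on the fixed parameters. We use two simple facts without comment. Conditioning a $\kappa$-spread random graph on an event of probability at least $p$ leaves it $p\kappa$-spread. If $T$ is $\kappa$-spread, and $Y$ is $\kappa$-spread conditionally on $T$, then $T\cup Y$ is $\kappa/2$-spread.

Section \ref{tools} contains a bound on short cycles in spread matchings and the random labels that we use to rule out cycles. Theorem \ref{spread} is proved in Section \ref{spread section}, the upper bounds in Section \ref{upper section}, and the lower bounds in Section \ref{lower section}. Section \ref{conclusion} discusses the remaining gap and gives an exponential bound on $H_n(K_{2,3})$.

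\section{Tools}\label{tools}

\subsection{Closed walks in spread matchings}

\begin{lemma}\label{walks}
Let $X_1,X_2,\ldots$ be independent $\kappa$-spread random matchings on $N\ge3$ vertices. Let $j\ge2$ and let $a_1,\ldots,a_j$ be indices with $a_i\ne a_{i+1}$ for $i<j$. Let $Y\subseteq X_{a_1}$ be determined by $X_{a_1}$ and have at most $t$ edges, where $t\ge1$. Then the expected number of sequences $v_0,\ldots,v_j=v_0$ with $v_0v_1\in Y$ and $v_{i-1}v_i\in X_{a_i}$ for all $i$ is at most $30tj^2(\log N)/\kappa$.
\end{lemma}

\begin{proof}
Let $X$ be $\kappa$-spread, let $E$ be an event of positive probability, and let $A$ be the set of pairs $e$ with $\PP[e\in X\mid E]>8/\kappa$. Put $u=\EE[|X\cap A|\mid E]$, so that $u\ge8|A|/\kappa$. By Jensen's inequality and spreadness,
$$e^{2u}\,\PP[E]\le\EE\prod_{f\in A}\left(1+(e^2-1)\one_{f\in X}\right)\le\left(1+\frac7\kappa\right)^{|A|}\le e^u.$$
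Therefore
\begin{equation}\label{likely}
\EE[|X\cap A|\mid E]\le\log(1/\PP[E]).
\end{equation}

For $2\le i\le j$ and $\mathbf v=(v_0,\ldots,v_{i-1})$, let $E_{\mathbf v}$ be the event that $v_0v_1\in Y$ and $v_{h-1}v_h\in X_{a_h}$ for all $1\le h<i$. The matchings remain independent conditionally on $E_{\mathbf v}$. A walk is determined by its first directed edge, so $\sum_{\mathbf v}\PP[E_{\mathbf v}]\le2t$ for each $i$. Call step $i$ of a walk \textit{likely} if $\PP[v_{i-1}v_i\in X_{a_i}\mid E_{\mathbf v}]>8/\kappa$.

Step $2$ is never likely, since $X_{a_2}$ is independent of $E_{(v_0,v_1)}$. The expected number of closed walks whose last step is not likely is at most $16t/\kappa$. In every other closed walk there is an $i$ with $2\le i<j$ such that step $i$ is not likely and step $i+1$ is.

Fix such an $i$ and $\mathbf v=(v_0,\ldots,v_{i-1})$. Since $a_i\ne a_{i+1}$, conditioning further on step $i$ does not change the law of $X_{a_{i+1}}$. So step $i+1$ is likely exactly when $v_iv_{i+1}$ lies in the set $A$ defined above for $X_{a_{i+1}}$ and $E_{\mathbf v}$. By \eqref{likely} and conditional independence, the expected number of walks with step $i$ not likely and step $i+1$ likely is at most
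$$\sum_{\mathbf v}\PP[E_{\mathbf v}]\cdot\frac8\kappa\cdot2\log\frac1{\PP[E_{\mathbf v}]}\le\frac{16}\kappa(2ti\log N+1).$$
Here we used $p\log(1/p)\le pi\log N+N^{-i}$ for each of the $N^i$ terms. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Random labels}

Fix positive integers $g$ and $m$, and put $\Delta=2m$. Let $w_{2g}=100g$. For $i=2g,\ldots,1$ in turn, let $w_{i-1}$ be a multiple of $w_i$ so large that
\begin{equation}\label{widths}
w_i\left(\frac{w_i}{w_{i-1}}\right)^{1/(4\Delta^2)}\le\frac1{2\Delta^3}.
\end{equation}
The \textit{blocks of level $i$} are the intervals $[aw_i,(a+1)w_i)$, for integers $a$, which partition $[0,w_0)$. A \textit{label of level $i$} consists of one real point in each block of level $i$. In a \textit{random label} these points are independent and uniform.

A \textit{layered set} is a set of $N$ vertices, each of which is declared to be either a \textit{tail} or a \textit{head} and is given a level in $\{0,\ldots,2g\}$. A pair $e=xy$ is \textit{admissible} if $x$ is a tail of level $i-1$ and $y$ is a head of level $i$ for some $i$. A matching is admissible if all its edges are. A \textit{random labeling} $\omega$ gives each vertex $x$ an independent random label $\omega_x$ of its level. For an admissible pair as above, put
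$$\phi_e(\omega)=\begin{cases}w_i^{w_0/w_{i-1}}&\text{if each point of $\omega_x$ has the same integer part as some point of $\omega_y$,}\\0&\text{otherwise.}\end{cases}$$
Then $\EE\phi_e=1$, and $\phi_e\le\Lambda$ for a constant $\Lambda\ge2$. We say that $\omega$ \textit{satisfies} $e$ if each point of $\omega_x$ is within distance $3$ of some point of $\omega_y$. Thus if $\phi_e(\omega')>0$, and no point at $x$ or $y$ moves by more than $1$ between $\omega'$ and $\omega$, then $\omega$ satisfies $e$.

For a multigraph $G$ with admissible edges, let $\tau(G)=\EE\prod_{e\in G}\phi_e$. Let $c_j(G)$ be its number of $j$-cycles, where two parallel edges form a $2$-cycle. The next lemma is a standard expansion over connected subgraphs.

\begin{lemma}\label{expansion}
If $G$ has maximum degree at most $\Delta$, then $\log\tau(G)\le C\sum_{j\ge2}(2\Delta)^{-j}c_j(G)$.
\end{lemma}

\begin{proof}
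At most $2c_2(G)$ edges have a parallel copy, and we may delete them at the cost of a factor $\Lambda$ each. Also $\tau$ is multiplicative over components. So we may assume that $G$ is simple, with all tails of level $i-1$ and all heads of level $i$.

The blocks of level $i-1$ contribute independent factors, so $\tau(G)=\tau_0^{w_0/w_{i-1}}$, where
$$\tau_0=\EE\prod_{xy\in G}(1+f(z_x,b_y)),\qquad f(z,b)=w_i\one_{z\in b}-1.$$
Here $z_x$ is a uniform integer in $[0,w_{i-1})$, and $b_y$ contains one uniform integer from each block of level $i$ in this interval. We have $|f|\le w_i$, and $f$ has mean zero in either variable when the other is fixed. Moreover
$$\EE_b f(z,b)f(z',b)=w_i\one_{z=z'}-\one_{z,z'\text{ lie in the same block of level }i}.$$
Hence $\EE_b(\EE_zf(z,b)u(z))^2\le(w_i/w_{i-1})\EE u^2$ for every function $u$. By Cauchy--Schwarz,
\begin{equation}\label{operator}
|\EE f(z,b)u(z)v(b)|\le(w_i/w_{i-1})^{1/2}\|u\|_\infty\|v\|_\infty.
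\end{equation}

For $F\subseteq G$ let $\rho(F)=\EE\prod_{xy\in F}f(z_x,b_y)$. The graph $F$ has an induced matching with at least $|F|/(2\Delta^2)$ edges. Fix the variables outside this matching and apply \eqref{operator} to each of its edges. By \eqref{widths}, this gives $|\rho(F)|\le(2\Delta^3)^{-|F|}$.

Now $\tau_0=\sum_F\rho(F)$, where $\rho$ is multiplicative over components and vanishes if $F$ has a vertex of degree $1$. So $\tau_0\le\prod_F(1+|\rho(F)|)$, the product being over connected $F$ which contain a cycle. A given vertex lies in at most $\Delta^{2h}$ connected subgraphs with $h$ edges, since each is traced by a walk of length $2h$. Therefore
$$\log\tau_0\le\sum_jc_j(G)\sum_{h\ge j}\Delta^{2h}(2\Delta^3)^{-h}\le2\sum_j(2\Delta)^{-j}c_j(G).\qedhere$$
\end{proof}

\subsection{Concentration}

We regard a labeling as a vector whose coordinates are its points, and we use Euclidean distance.

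\begin{lemma}\label{concentration}
For every Borel set $B$ of labelings with $\PP[B]>0$ and every $r>0$, a random labeling $\omega$ satisfies
$$\PP[\operatorname{dist}(\omega,B)\ge r]\le e^{-r^2/(4w_0^2)}/\PP[B].$$
\end{lemma}

\begin{proof}
A standard Gaussian vector $\xi$ in any dimension satisfies $\EE\exp(\operatorname{dist}(\xi,A)^2/4)\le1/\PP[\xi\in A]$ for every Borel set $A$ (see \cite{M}). Applying the Gaussian distribution function to each coordinate and rescaling expresses $\omega$ as a $w_0$-Lipschitz image of $\xi$. Now use Markov's inequality.
\end{proof}

\section{Spread families}\label{spread section}

In this section we prove Theorem \ref{spread}. The steps are as follows.
\begin{itemize}
\item Given a spread family of matchings and a random labeling, we find a subfamily whose members have only a fraction $N^{-\gamma}$ of their edges unsatisfied. The spread parameter drops by $N^{4/m}$, and the key point is that $m$ may be arbitrarily large compared with $1/\gamma$.
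\item We arrange the same conclusion inside several prescribed subsets of each matching.
\item After a bounded number of independent labelings, all but very few edges have been satisfied almost every time.
\item We couple the labelings for the two families so that no short alternating cycle can have all its edges satisfied at once. Lemma \ref{walks} deals with the remaining edges.
\end{itemize}
In the next two lemmas $g$, $m$ and $\gamma>0$ are fixed, and we work on a layered set whose size $N$ is large in terms of them.

\subsection{One scale}

\begin{lemma}\label{one}
Let $s,t\ge1$ and $\kappa N^{-4/m}\ge N^{2\gamma}$. Let $\s X$ be a $\kappa$-spread family of admissible matchings, each with at most $t$ edges. With probability at least $1-e^{-s}$ over a random labeling, the members of $\s X$ with at most $tN^{-\gamma}+Cs$ unsatisfied edges form a $\kappa N^{-4/m}$-spread family.
\end{lemma}

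\begin{proof}
Let $\mu$ be a $\kappa$-spread distribution on $\s X$. We remove pieces from $\s X$ for as long as the remaining family $\s X'$ has $\mu(\s X')\ge1/2$. For a set $T$ of pairs, define
$$F_T(\omega)=\sum_{X\in\s X',\,X\supseteq T}\mu(X)\prod_{e\in X\sm T}\phi_e(\omega).$$
Choose $T$ to maximize $\|F_T\|_m(\kappa/2)^{|T|}$, where $\|F\|_m=(\EE F^m)^{1/m}$. The next piece is $\{X\in\s X':X\supseteq T\}$. Its measure $p=\EE F_T$ satisfies $0<p\le\kappa^{-|T|}$.

When $F_T(\omega)>0$, let $\mu_\omega$ be the distribution on the matchings $X\sm T$, for $X$ in the piece, with weights proportional to the terms of $F_T(\omega)$. Put
$$\kappa'=\frac{\kappa}{2\Lambda N^{3/m}},\qquad B=\{\omega:F_T(\omega)>0\text{ and $\mu_\omega$ is $\kappa'$-spread}\}.$$
We will show that for some $D=O(t(\log N)/\kappa')$, the same for all pieces,
\begin{equation}\label{piece}
\PP[B]\ge e^{-D}/4\qquad\text{and}\qquad|T|\le2D+2.
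\end{equation}

For $K$ disjoint from $T$, a sample from $\mu_\omega$ contains $K$ with probability at most $\Lambda^{|K|}F_{T\cup K}/F_T$. So for $\omega\notin B$ we have $F_T^m\le\sum_K(\Lambda\kappa')^{m|K|}F_{T\cup K}^m$, the sum being over nonempty $K$ disjoint from $T$. The choice of $T$ gives $\|F_{T\cup K}\|_m\le(\kappa/2)^{-|K|}\|F_T\|_m$. There are at most $N^{2i}$ sets $K$ of size $i$, and hence
\begin{equation}\label{half}
\EE F_T^m\one_{B^c}\le\sum_KN^{-3|K|}\,\EE F_T^m\le\frac12\EE F_T^m.
\end{equation}

Next we bound $Z=\EE(F_T/p)^{2m}\one_B$. Let $\mathbf X=(X_1,\ldots,X_{2m})$ consist of independent copies of $X\sm T$, with $X$ drawn from $\mu$ conditioned on the piece, independently of $\omega$. Let $G$ be their union as a multigraph, and let $W=\one_B\prod_{e\in G}\phi_e(\omega)$. Then $Z=\EE W$. Let $\tilde\PP$ be the law of $(\mathbf X,\omega)$ reweighted by $W/Z$. Under $\tilde\PP$ and conditionally on $\omega$, the matchings $X_i$ are independent with law $\mu_\omega$, which is $\kappa'$-spread. Lemma \ref{walks} therefore gives
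$$\tilde\EE c_j(G)\le\Delta^j\cdot30tj^2(\log N)/\kappa'.$$
The density of $\mathbf X$ under $\tilde\PP$, relative to its original law, is $\EE_\omega W/Z\le\tau(G)/Z$. Relative entropy is nonnegative, so $0\le\tilde\EE\log(\tau(G)/Z)$. By Lemma \ref{expansion},
$$\log Z\le\tilde\EE\log\tau(G)\le C\sum_{j\ge2}2^{-j}\cdot30tj^2(\log N)/\kappa'=:D.$$

From \eqref{half} and Cauchy--Schwarz we now get
$$1\le\EE(F_T/p)^m\le2\,\EE(F_T/p)^m\one_B\le2\sqrt{e^D\,\PP[B]}.$$
This proves the first part of \eqref{piece}, and shows that $\|F_T\|_m\le2e^D\kappa^{-|T|}$. Since $\|F_T\|_m(\kappa/2)^{|T|}\ge\|F_\emptyset\|_m\ge1/2$, we have $2^{|T|}\le4e^D$, which proves the second part.

The pieces have total measure at least $1/2$. Let $\omega$ be a random labeling, put $r^2=4w_0^2(D+s+3)$, and call a piece \textit{near} if its set $B$ satisfies $\operatorname{dist}(\omega,B)<r$. By Lemma \ref{concentration}, each piece fails to be near with probability at most $e^{-s}/5$. By Markov's inequality, with probability at least $1-e^{-s}$ the near pieces have total measure at least $2/5$. Suppose this happens, and for each near piece fix $\omega'\in B$ with $\|\omega-\omega'\|_2<r$.

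Choose a near piece with probability proportional to its measure, and take the union of its set $T$ with a sample from $\mu_{\omega'}$. The set $T$ is contained in every member of its piece, so it is $2\kappa/5$-spread. Hence the resulting member of $\s X$ is $\kappa'/2$-spread, and $\kappa'/2\ge\kappa N^{-4/m}$. Each of its edges outside $T$ has $\phi_e(\omega')>0$, and at most $r^2$ vertices have a point which moves by more than $1$ between $\omega'$ and $\omega$. So at most $|T|+r^2$ edges are unsatisfied. As $\kappa'\ge N^{2\gamma}$, this is at most $tN^{-\gamma}+Cs$.
\end{proof}

\subsection{Several scales}

Write $t_j=N^{1-j\gamma}$ and $\ell=\log N$.

\begin{lemma}\label{several}
Let $i\ge0$ be an integer with $t_{i+1}\ge1$. Let $L\ge1$, $1\le s\le Lt_{i+1}$ and $\kappa N^{-5(i+1)/m}\ge N^{2\gamma}$. Let $\s X$ be a $\kappa$-spread family of admissible matchings, in which each $X$ has designated subsets $Y_0(X)=X,Y_1(X),\ldots,Y_i(X)$ with $|Y_j(X)|\le Lt_j$. With probability at least $1-e^{-s}$ over a random labeling, the members $X$ which have at most $L\ell^{4i+1}t_{j+1}$ unsatisfied edges in $Y_j(X)$ for every $0\le j\le i$ form a $\kappa N^{-5(i+1)/m}$-spread family.
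\end{lemma}

\begin{proof}
We use induction on $i$. The case $i=0$ follows from Lemma \ref{one}, so let $i\ge1$, and let $\mu$ be a $\kappa$-spread distribution on $\s X$. Split $\s X$ into $J\le N^{2Lt_i}$ parts according to the value $Y$ of $Y_i(X)$.

We cut each part into pieces. While its remainder $\s X'$ has measure at least $1/(2J)$, choose $S\supseteq Y$ to maximize
$$\mu\{X\in\s X':X\supseteq S\}\,(\kappa/2)^{|S|},$$
and remove the piece $\{X\in\s X':X\supseteq S\}$. By maximality, the matchings $X\sm S$ with $X$ in the piece form a $\kappa/2$-spread family. The maximum lies between $1/(2J)$ and $2^{-|S|}$, so $|S|\le4L\ell t_i$. A piece is determined by $Y$ and $S$, so there are at most $\exp(9L\ell^2t_i)$ pieces. Their total measure is at least $1/2$, and therefore their sets $S$ form a $\kappa/2$-spread family.

Apply Lemma \ref{one} to the sets $S$, with $s+1$ in place of $s$. Except with probability $e^{-s-1}$, those with at most $L\ell^2t_{i+1}$ unsatisfied edges form a $(\kappa/2)N^{-4/m}$-spread family.

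For each piece, apply the induction hypothesis to the matchings $X\sm S$ and their subsets $Y_j(X)\sm S$ for $j<i$, with $L\ell^3$ in place of $L$ and $s+1+9L\ell^2t_i$ in place of $s$. Except with probability $e^{-s-1}$, the conclusion holds for all pieces at once. In each piece we then have a $(\kappa/2)N^{-5i/m}$-spread family of matchings $X\sm S$ with at most $L\ell^{4i}t_{j+1}$ unsatisfied edges in $Y_j(X)\sm S$ for every $j<i$.

Now sample $S$ from the first family, take a piece with this set $S$, and sample $X\sm S$ from the family for that piece. The resulting $X$ is $(\kappa/4)N^{-5i/m}$-spread, which is enough. The bound for $j=i$ holds because $Y_i(X)\subseteq S$. For $j<i$, the set $Y_j(X)$ has at most $|S|+L\ell^{4i}t_{j+1}\le L\ell^{4i+1}t_{j+1}$ unsatisfied edges.
\end{proof}

\subsection{Proof of Theorem \ref{spread}}

We first encode the graphs as matchings. Fix a proper edge-coloring with $2d$ colors of each graph in the two families. Let $U$ be the set of triples $(v,c,i)$, where $v\in[n]$, $c\in[2d]^{2j}$ for some $1\le j\le g$, and $i\in\mathbb Z_{2j}$. Put $N=|U|$, which is a constant multiple of $n$.

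For $a\in\{1,2\}$ and $G\in\s G_a$, let $X_a(G)$ be the matching which joins $(u,c,i-1)$ to $(v,c,i)$ whenever $1\le i\le2j$, $i\equiv a\pmod2$, and $uv$ is an edge of $G$ with color $c_i$. For each such $i$, declare the vertices $(u,c,i-1)$ to be tails of level $i-1$ and the vertices $(v,c,i)$ to be heads of level $i$. This makes $U$ a layered set in two ways, and $X_a(G)$ is admissible for structure $a$. A vertex $(v,c,0)$ has level $0$ in the first structure and level $2j$ in the second. Every other vertex has the same level in both.

Each edge of $X_a(G)$ determines an edge of $G$, and boundedly many determine the same one. So there is a fixed integer $h\ge1$ such that, with $\gamma=1/(h+1)$, both families $\s X_a=\{X_a(G):G\in\s G_a\}$ are $N^{3\gamma}$-spread. Put $R=2gh$ and $m=5hR/\gamma$, and define labels using $g$ and $m$.

We couple random labelings $\omega^1$ and $\omega^2$ of the two structures, independently at each vertex. At vertices with $i\ne0$ the two labels are equal. At $(v,c,0)$ we choose the label in $\omega^2$ at random, and then a uniform block of level $2j$. The single point $z$ of the label in $\omega^1$ is chosen uniformly from those points of this block whose distance modulo $w_{2j}$ from the points of the other label in this block and its neighboring blocks exceeds $6g$. This is possible since $w_{2j}\ge100g$. By symmetry under a simultaneous cyclic shift of all blocks, $z$ is uniform in $[0,w_0)$, as required. By construction, $z$ is at distance more than $6g$ from every point of the other label.

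Take $R$ independent copies of this pair of labelings, one for each of $R$ rounds. For $X\in\s X_a$, let $Y_j^r(X)$ be the set of its edges which are unsatisfied by $\omega^a$ in at least $j$ of the first $r$ rounds. We claim that for $0\le r\le R$, with probability $1-o(1)$, the members of $\s X_a$ with
$$|Y_j^r(X)|\le\ell^{O(1)}t_j\qquad\text{for all }0\le j\le h$$
form an $N^{3\gamma-5hr/m}$-spread family. This is clear for $r=0$. To pass from $r$ to $r+1$, apply Lemma \ref{several} with $i=h-1$ and $s=t_h=N^\gamma$, and note that each edge of $Y_j^{r+1}\sm Y_j^r$ is an edge of $Y_{j-1}^r$ which is unsatisfied in round $r+1$.

Fix labelings for which the claim holds with $r=R$ for both values of $a$. Call the edges in $Y_h^R(X)$ \textit{exceptional}. We have two $N^{2\gamma}$-spread families whose members have at most $\ell^{O(1)}N^\gamma$ exceptional edges each. By Lemma \ref{walks}, independent samples from them have $o(1)$ alternating closed walks of length at most $2g$ through an exceptional edge, in expectation. Choose $X_1(G_1)$ and $X_2(G_2)$ with none.

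Suppose that $v_0,\ldots,v_{2j}$ is an alternating closed walk of $G_1$ and $G_2$ with $j\le g$, and let $c$ be its sequence of colors. The vertices $(v_i,c,i)$ form an alternating closed walk of the two matchings. Each of its edges is unsatisfied in fewer than $h$ rounds, and $R=2gh$, so there is a round in which all of them are satisfied. In that round, start from the point $z$ at $(v_0,c,0)$ and follow the walk. Each edge leads to a point of the next label within distance $3$. We end at a point of the label of $(v_0,c,0)$ in $\omega^2$ within distance $6j$ of $z$, a contradiction. \qed

\section{$C_{2k}$-creating Hamilton paths}\label{upper section}

Fix $k\ge3$, and put $\alpha=\frac12$ if $k=3$ and $\alpha=\frac12+\frac1{2k+2}$ otherwise. We show that $H_n(C_{2k})\le n^{\alpha n+o(n)}$, which gives Theorem \ref{upper} and the upper bound in Theorem \ref{hexagon}.

We will gradually merge vertices into classes which lie close together on every path of the family. A merge which is popular in the family costs almost nothing, but it may force cycles. To remove these we make further merges at the cost of a factor $n$ each. We begin by counting the costly merges.

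\subsection{Merging classes}

A \textit{pattern} is a partition of $[M]$ into classes. A class is \textit{large} if it has at least two elements. Its \textit{hull} is the interval from its least to its greatest element, and its \textit{gaps} are the differences between its consecutive elements. A pattern is \textit{safe} if the hulls of its large classes are disjoint and all gaps are less than $k$.

A \textit{move} in a safe pattern takes positions $x<y\le x+k$ in different classes and merges these classes into a class $A$. It is followed by a \textit{repair}:
\begin{itemize}
\item[(i)] merge into $A$ every other large class whose hull meets $[x,y]$;
\item[(ii)] if $y-x=k$ and $x,y$ are now consecutive in $A$, merge $\{x+1\}$ into $A$.
\end{itemize}
The merges made in a repair are called \textit{paid}.

\begin{lemma}\label{game}
The pattern after a move and its repair is safe. Any sequence of moves and repairs starting from the partition into singletons has at most $\alpha M$ paid merges.
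\end{lemma}

\begin{proof}
After (i), the hull of $A$ is the union of $[x,y]$ and the hulls of the merged classes, so it misses all other large hulls. Two consecutive elements of $A$ lie either in $[x,y]$ or weakly between two consecutive elements of a merged class. So the only possible gap of size $k$ or more is the one treated in (ii). In that case $x+1$ is indeed a singleton, and (ii) makes the pattern safe.

We record that a class merged in (i) which has no element between $x$ and $y$ has a gap of size at least $y-x+2$. Hence if $y-x\ge k-2$, then every class merged in (i) has an element between $x$ and $y$. In particular, (i) and (ii) never both produce merges in the same repair.

Suppose there are $f_1$ moves joining two singletons, $f_2$ other moves, and $p$ paid merges. Then $f_1+f_2+p\le M$. The number of large classes rises only in the first kind of move, and it falls in each merge of type (i). So there are at most $f_1$ merges of type (i). At most $f_2$ merges of type (ii) follow the second kind of move. If one follows the first kind, then $[x,x+k]$ missed all large hulls before the move, and it lies in one ever after. These intervals are disjoint, so there are at most $M/(k+1)$ of them. Thus $p\le f_1+f_2+M/(k+1)$, and $p\le(\frac12+\frac1{2k+2})M$.

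Now let $k=3$. Call a large class \textit{loose} if it does not contain the successor of its least element. We claim that in each move and repair, the number of paid merges plus the increase in the number of loose classes is at most $1$. This gives $p\le f_1+f_2$, and so $p\le M/2$. By the observation above there are at most two paid merges in a repair, and the claim is clear if there are none.

If there are two, then $y=x+3$, and the classes merged in (i) are $B_1\ni x+1$ and $B_2\ni x+2$. Their hulls are disjoint, so $x$ lies in the hull of $B_1$, and $B_2$ has least element $x+2$. Since $y\notin B_2$, the class $B_2$ is loose. The new class has the same least element as $B_1$, and is loose only if $B_1$ was. So the number of loose classes drops.

If there is one, it suffices to show that the new class is loose only if one of the classes forming it was. This is clear if its least element was the least element of a large class. Otherwise its least element is $x$, which was a singleton. If the new class is loose then it omits $x+1$, so the paid merge was of type (i), with a class $B$ whose least element is $x+2$. Then $y=x+3\notin B$, so $B$ was loose.
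\end{proof}

\subsection{Safe patterns and cycles}

Let $W$ be a set of vertices, each with a fixed \textit{position} in $[M]$. A \textit{system} is a partition of $W$ into paths, called \textit{lines}, each of which visits the positions $1,\ldots,M$ in order. A partition $\Pi$ of $W$ into classes is \textit{compatible} with a system $P$ if each class lies within a line of $P$. In that case $\Pi$ induces a pattern on each line. Let $G_P$ be the graph on the classes in which two distinct classes are adjacent if they have vertices at distance at most $k$ on a line of $P$. Its maximum degree is less than $M$.

\begin{lemma}\label{safe}
Let $\Pi$ be compatible with systems $P$ and $Q$, and suppose that the patterns on all their lines are safe. If $G_P$ and $G_Q$ have no alternating closed walk of length at most $2k$, then $P\cup Q$ contains no $C_{2k}$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a $2k$-cycle in $P\cup Q$. The positions of any two of its vertices differ by at most $k$. Form a bipartite multigraph $\s T$ whose parts are the lines of $P$ and the lines of $Q$. For each class which meets $Z$, put in an edge joining the two lines containing that class. There are at most $2k$ edges, and a cycle among them would give an alternating closed walk of $G_P$ and $G_Q$. So $\s T$ is a forest.

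Assign each edge of $Z$ to a line of $P$ or $Q$ containing it. Following $Z$ gives a nontrivial closed walk in $\s T$, which crosses the edge corresponding to a class whenever $Z$ changes lines at a vertex of that class. Consider a line $L$ on this walk. Since $\s T$ is a forest, whenever $Z$ leaves $L$ at a vertex of a class, it next returns to $L$ at another vertex of the same class. In particular that class is large.

Suppose that $Z$ leaves $L$ through two different classes $A$ and $B$, with $A$ to the left of $B$. Replace each excursion from $L$ by a virtual edge joining its ends. We get a closed walk which uses each edge of $L$ at most once and visits both sides of the edge of $L$ immediately after the hull of $A$. No virtual edge passes over this edge, because the large hulls are disjoint. This is impossible.

So each line on the walk is left through only one class, and the walk in $\s T$ uses a single edge. Thus $Z$ lies in two lines and changes between them only at vertices of one class $A$. It is therefore made of portions of these lines joining consecutive elements of $A$. As $Z$ visits each element of $A$ at most once, it consists of the two portions joining a single consecutive pair. Its length is then twice a gap of $A$, which is less than $2k$.
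\end{proof}

\subsection{Proof of the upper bounds}

Fix a large integer $M$ and put $\delta=M^{-2}$. Let $\s H$ be a family of pairwise $C_{2k}$-creating Hamilton paths in $K_n$, with $n$ large, and direct each path. As in \cite{CFK,S}, we first fix some structure by the pigeonhole principle.

Cut each path into $\lfloor n/(M+2k)\rfloor$ segments of $M+2k$ vertices, followed by a remainder. The first $M$ vertices of each segment form a line. Classify the paths by the vertex in each place other than the interior places of the lines, and by the position of every other vertex within its line. The most popular type gives a subfamily $\s F$ with
\begin{equation}\label{first}
|\s H|\le n^{(2k+2)n/M+M+2k}M^n|\s F|.
\end{equation}
The vertices outside the lines have the same neighbors in all members of $\s F$, and they come in runs of at least $2k$. So they lie on no $2k$-cycle in a union of two members. A member of $\s F$ is also determined by its lines. We may thus regard $\s F$ as a family of pairwise $C_{2k}$-creating systems.

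We maintain a nonempty subfamily $\s F'$ and a partition $\Pi$ compatible with all its members. Initially $\s F'=\s F$ and all classes are singletons. We keep the property that on each line of each member of $\s F'$, the merges made so far form a sequence of moves and repairs. In particular all patterns are safe.

Suppose that $G_P$, for a uniformly random $P\in\s F'$, is not $n^\delta$-spread. Then some nonempty set $S$ of pairs of classes is contained in $G_P$ for more than a fraction $n^{-\delta|S|}$ of the members. Keep only these members. Go through the pairs in $S$ in turn, and do the following for each pair whose classes have not yet been merged.
\begin{enumerate}
\item In every remaining member the two classes lie on a common line. Keep only the members with the most popular pattern on that line, losing a factor of at most $M^M$.
\item Merge the two classes. This is a move in the pattern, with positions $x,y$ that can be chosen to be the same for all remaining members.
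\item Carry out the repair. For each paid merge, pick a position in the class of the pattern which is to be added. Keep only the members with the most popular vertex in that position of the line, losing a factor of at most $n$, and merge the class of that vertex.
\end{enumerate}
This preserves the required property. The graph $S$ has maximum degree less than $M$, so its spanning forests have at least $|S|/M$ edges, and at least this many merges are made in processing it. There are at most $n$ merges altogether. Hence the procedure stops, and the sizes of the sets $S$ sum to at most $Mn$. Applying Lemma \ref{game} to the lines of any surviving member shows that at most $\alpha n$ merges were paid. Consequently
\begin{equation}\label{second}
|\s F|\le n^{\delta Mn}M^{Mn}n^{\alpha n}|\s F'|.
\end{equation}

When the procedure stops, the family $\{G_P:P\in\s F'\}$ is $n^\delta$-spread. Add isolated vertices to make the number of vertices $n$, and apply Theorem \ref{spread} with $d=M$ and $g=k$. We obtain $P,Q\in\s F'$ such that $G_P$ and $G_Q$ have no alternating closed walk of length at most $2k$. By Lemma \ref{safe} they are not $C_{2k}$-creating, so $P=Q$. Then $G_P$ has no edges, since an edge would give an alternating closed walk of length $2$. So every line of $P$ is a single class, and $\s F'=\{P\}$. Combining \eqref{first} and \eqref{second},
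$$|\s H|\le n^{\left(\alpha+\frac{2k+3}M\right)n+o(n)}.$$
Since $M$ is arbitrary, the upper bounds follow. \qed

\section{Lower bounds}\label{lower section}

We now prove Theorem \ref{lower}, which also completes the proof of Theorem \ref{hexagon}. As in the construction of Harcos and Solt\'esz \cite{HS} for $C_4$, we find the cycle at the first place where two paths differ. The new ingredient is that each freely placed vertex carries a partner $k$ places further along.

Let $k\ge3$ be odd, put $L=2k(k-1)$, and let $b$ be a positive integer. Take vertices $v_{-1},v_0,\ldots,v_{Lb+k-2}$ and let $E=\{0,2,\ldots,Lb-2\}$. For each permutation $\pi$ of $E$ which preserves residues modulo $L$, define a path on the places $-1,\ldots,Lb+k-2$ as follows. For $s\in E$, put $v_{\pi(s)}$ in place $s$ and $v_{\pi(s)+k}$ in place $s+k$. Put every other $v_i$ in place $i$. This is well defined because $k$ is odd. We obtain $(b!)^{L/2}$ paths on $Lb+k$ vertices, and each vertex always occupies a place with the same residue modulo $L$.

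Let $P$ and $Q$ be two of these paths, and let $s$ be the least element of $E$ at which they differ. Write $p_j$ and $q_j$ for their vertices in place $s+j$. By the choice of $s$,
$$p_j=q_j\qquad\text{for all odd $j$ with }-1\le j\le k-2.$$
In $Q$, the vertex $p_0$ occupies a place $s'\ge s+L$. Let $r_j$ be the vertex of $Q$ in place $s'+j$, so that $r_0=p_0$ and $r_k=p_k$. The vertices $q_{-1},\ldots,q_{k-2},r_0,\ldots,r_k$ are distinct. Comparing residues shows that $p_{k-1}$ differs from all of them except possibly $r_{k-1}$.

If $p_{k-1}\ne r_{k-1}$, then $P\cup Q$ contains the paths
$$r_0\,r_1\cdots r_k\qquad\text{and}\qquad r_0\,q_1\cdots q_{k-2}\,p_{k-1}\,r_k.$$
If $p_{k-1}=r_{k-1}$, then it contains the paths
$$q_{-1}\,r_0\cdots r_{k-1}\qquad\text{and}\qquad q_{-1}\,q_0\cdots q_{k-2}\,r_{k-1}.$$
In each case we have two internally disjoint paths of length $k$ with the same ends, and so a $C_{2k}$. Take $b$ as large as possible, and append the $O(1)$ unused vertices of $K_n$ to all the paths in a fixed order. This gives $H_n(C_{2k})\ge(b!)^{L/2}=n^{n/2-o(n)}$.

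For the even case, start from the same family. Replace each $v_i$ for which $k-1$ divides $i$ by an edge $v_i^-v_i^+$, which every path traverses in this order. The displayed paths follow the directions of $P$ and $Q$, and the $k-1$ interior vertices of each have all residues modulo $k-1$. So each displayed path gains exactly one edge, and the new family is pairwise $C_{2k+2}$-creating. It uses $\frac k{k-1}Lb+O(1)$ vertices, and therefore
$$H_n(C_{2(k+1)})\ge n^{\frac{k-1}{2k}n-o(n)}.$$
This is the bound of Theorem \ref{lower} for the even number $k+1$. \qed

\section{Concluding remarks}\label{conclusion}

The main problem left open is to find the exponent for $k\ge4$. We expect the construction for odd $k$ to be optimal.

\begin{conjecture}
For every odd $k\ge5$, we have $H_n(C_{2k})=n^{\frac12n+o(n)}$.
\end{conjecture}

The term $1/(2k+2)$ in Theorem \ref{upper} comes entirely from the merges of type (ii) in Lemma \ref{game}. Any of the $k-1$ positions between $x$ and $y$ could be used in such a merge, and a choice which depends on the family might remove this loss. For even $k\ge4$ we do not know whether the exponent can be as large as $1/2$.

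Byrne and Tait \cite{BT} also gave an exponential lower bound on $H_n(K_{2,3})$, and an upper bound of the form $n^{n/2+o(n)}$. Lindzey \cite{L} proved that if $\s A\subseteq S_n$ and $\sigma\pi^{-1}$ has a cycle of even length for all distinct $\sigma,\pi\in\s A$, then $|\s A|\le2^{n-1}$. Together with the three-coloring argument of \cite{HS}, his theorem shows that the growth is exponential.

\begin{proposition}
For $n\ge2$, we have $H_n(K_{2,3})\le6^n/2$.
\end{proposition}

\begin{proof}
Direct the paths. Losing a factor of at most $3^n$, assume that each vertex has the same place modulo $3$ in all of them. Let $\sigma_P$ send each vertex to its successor on $P$, and the last vertex to the first. Suppose that $u$ and $v$ have three common neighbors in $P\cup Q$. A vertex has at most two neighbors of each residue and none of its own, so $u$ and $v$ have the same residue. Two of their common neighbors also share a residue, and these four vertices span a $4$-cycle whose edges are all directed from one residue to the other. Each path contributes a matching to this cycle, so $\sigma_P\sigma_Q^{-1}$ has a $2$-cycle. Now apply Lindzey's theorem.
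\end{proof}

Finally, our proof of Theorem \ref{spread} uses polynomial spread in an essential way, whereas for $g=1$ a spread parameter of order $\log n$ suffices \cite{FKNP}. It would be interesting to know whether a polylogarithmic spread parameter is enough for every fixed $g$.

\end{document}
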